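\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\Gamma_{\mathrm{left}}}
\newcommand{\GR}{\Gamma_{\mathrm{right}}}
\newcommand{\con}{\textsf{connectivity}}

\title{Nearly Tight Distributed Sketching Lower Bound for Connectivity\\ without Shared Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the distributed sketching complexity of \con{} when the players have only private randomness.
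In this model, every vertex of an $n$-vertex graph sends one message, computed from its neighborhood, to a referee who has to tell whether the graph is connected.
With shared randomness, $\Theta(\log^3 n)$ bits per vertex are necessary and sufficient~\cite{AGM12,Yu21}.

We prove that with private randomness and error probability $1/4$, the expected average message length is $\Omega(n^{1/3}/\log^{2/3}n)$.
The bound holds for arbitrary message functions.
More generally, error probability $\delta$ requires $\Omega(\min\{(n\log(1/\delta)/\log^2 n)^{1/3},\sqrt n\})$ bits.
This is optimal up to polylogarithmic factors for all $2^{-\sqrt n}\le\delta\le 1/4$.
\end{abstract}

\section{Introduction}

Distributed graph sketching is a one-round communication game on a simple graph $G$ with vertex set $[n]$.
There is one player for each vertex, who knows $n$, her own label and the labels of her neighbors.
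All players simultaneously send a message, or \emph{sketch}, to a \emph{referee} who does not see $G$.
In \con{}, the referee has to tell whether $G$ is connected.
A scheme has \emph{error probability} $\delta$ if, on every graph, the referee is wrong with probability at most $\delta$.
It has \emph{sketch size} $L$ if, on every graph, the average length of the $n$ messages is at most $L$ in expectation.

When the players share random bits, sketch size $O(\log^3 n)$ is achieved by the scheme of Ahn, Guha and McGregor~\cite{AGM12}.
Nelson and Yu~\cite{NY19} proved a matching lower bound for finding a spanning forest, and Yu~\cite{Yu21} proved it for \con{} with error probability $1/4$.
So Yu's bound cannot be raised as long as shared randomness is free.
The AGM sketch relies on that resource: the two endpoints of an edge must hash it in the same way, so that it cancels when their sketches are added.

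Much less is known with \emph{private randomness}, where the coins of the players and of the referee are mutually independent.
Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ19} gave a scheme with $O(\sqrt n\log n)$ bits.
To our knowledge, the best published lower bound for constant error is still Yu's $\Omega(\log^3 n)$, and Holm and Lolck~\cite{HL26} list its improvement for private randomness as open.
We raise it to a polynomial with the optimal exponent.

\newcommand{\thmmain}{Let $0\le\delta\le 1/4$. Every distributed sketching scheme for \con{} with private randomness and error probability $\delta$ has sketch size
\[
\Omega\left(\min\left\{\left(\frac{n\log(1/\delta)}{\log^2 n}\right)^{1/3},\ \sqrt n\right\}\right).
\]
In particular, error probability $1/4$ requires sketch size $\Omega(n^{1/3}/\log^{2/3}n)$.}
\begin{theorem}\label{thm_main}
\thmmain
\end{theorem}

Logarithms are to base two, $\log(1/0)=\infty$, and the hidden constant is absolute.
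As in~\cite{Yu21}, the bound concerns the expected average length, and nothing is assumed about how the messages are computed.
Section~\ref{sec_ub} shows that it is tight up to polylogarithmic factors whenever $\delta\ge 2^{-\sqrt n}$.
We do not determine the exact power of $\log n$.
For smaller $\delta$, which includes deterministic schemes, we have no matching upper bound.

The theorem also shows how much shared randomness is needed to reach the bound of~\cite{AGM12,Yu21}.
Suppose a scheme with error probability $1/4$ and sketch size $L$ uses $\rho$ shared bits.
Each player can send her sketches for all $2^\rho$ values of these bits, and the referee can pick one value at random.
This gives a scheme with private randomness and sketch size $O(2^\rho(L+1))$.
Hence polylogarithmic sketches require $\rho\ge(1/3-o(1))\log n$.

\subsection{Related work}

\paragraph{Small error and deterministic sketches.}
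Robinson and Tan~\cite{RT26} proved that, even with shared randomness, error probability $\delta\le n^{-\log^8 n}$ requires messages of $\Omega(\min\{n,\log(1/\delta)\}^{1/3})$ bits in the worst case.
This gives $\Omega(n^{1/3})$ for deterministic schemes, where Theorem~\ref{thm_main} gives $\Omega(\sqrt n)$.
Their bound does not apply to constant error.
Holm and Lolck~\cite{HL26} gave a deterministic scheme with $n/3+O(\log n)$ bits.
Parter and Tzalik~\cite{PT26} studied deterministic connectivity oracles under edge failures, where the encoder sees the whole graph.
They proved space bounds of $\tilde O(n^{7/4})$ and $\tilde\Omega(n^{3/2})$.

\paragraph{Private versus shared randomness.}
For two players who send simultaneous messages, testing equality of $n$-bit strings takes $O(1)$ bits with shared randomness and $\Omega(\sqrt n)$ bits without it~\cite{NS96,BK97}.
Becker, Montealegre, Rapaport and Todinca~\cite{BMRT14} separated shared randomness, private randomness and determinism in graph sketching, for other problems.

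\paragraph{Techniques.}
We remove the effect of private coins by running a scheme many times, in the spirit of Babai and Kimmel~\cite{BK97}.
Hiding one object among many independent copies, and applying superadditivity of mutual information, is the embedding argument of~\cite{NY19,Yu21}.
We handle average sketch size as in~\cite{Yu21}.
The use of Hellinger-type quantities to recombine the inputs of independent players goes back to~\cite{BJKS04}.

\subsection{A matching upper bound}\label{sec_ub}

The exponent $1/3$ is attained by combining two known results.
We include the short argument because it shows that Theorem~\ref{thm_main} is nearly tight, and because it suggests the hard instance.
The lower bound does not depend on it.
\begin{compactitem}
\item \emph{Sampling}~\cite{HKTZZ19}. There is a constant $c$ such that the following holds for $k\ge c\log n$. Let every vertex pick $k$ random incident edges, or all of them if it has fewer. Then the expected number of edges of $G$ between different components of the sampled subgraph is $O(n/k)$.
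\item \emph{Gap cut amplification}~\cite[Section 3.1]{PT26}. For every integer $1\le q<n/4$, there is a deterministic sketch of $\tilde O(q)$ bits per vertex with the following property. Suppose $G$ and $H$ have the same sketch at every vertex, and a cut is empty in $H$ but not in $G$. Then the cut has more than $\frac34q^2$ edges in $G$.
\end{compactitem}

\begin{proposition}\label{prop_ub}
For $2^{-\sqrt n}\le\delta\le1/4$, there is a scheme for \con{} with private randomness, error probability $\delta$ and sketch size $\tilde O((n\log(1/\delta))^{1/3})$.
\end{proposition}
\begin{proof}
Let $\lambda=\lceil\log(1/\delta)\rceil$ and $k=\lceil\max\{c\log n,(n/\lambda^2)^{1/3}\}\rceil$.
Each player sends $\lambda$ independent samples of $k$ edges, and the deterministic sketch for a suitable $q=O(\sqrt{n/k})$.
By Markov's inequality, each of the $\lambda$ sampled subgraphs leaves at most $\frac34q^2$ edges between its components with probability at least $1/2$.
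So their union does with probability at least $1-\delta$.

The referee answers ``disconnected'' exactly when some disconnected graph $H$ contains all sampled edges and has the received deterministic sketches.
If $G$ is disconnected, then $H=G$ qualifies.
If $G$ is connected and such an $H$ exists, an empty cut of $H$ contains no sampled edge but more than $\frac34q^2$ edges of $G$.
This has probability at most $\delta$.
The messages have $\tilde O(\lambda k+q)=\tilde O((n\lambda)^{1/3})$ bits, because $\lambda=O(\sqrt n)$.
\end{proof}

In summary, $L$-bit sketches detect a cut algebraically if it has fewer than about $L^2$ edges, and by sampling if it has more than about $n/L$ edges.
When $L^3\ll n$, a hard instance should therefore have a cut with about $L^2$ edges whose endpoints have degree close to $n$.

\subsection{Organization}
Section~\ref{sec_overview} outlines the proof.
Section~\ref{sec_pool} bounds what one player can reveal over many runs of a scheme.
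Section~\ref{sec_lb} constructs the hard instances and proves Theorem~\ref{thm_main}.

\section{Overview}\label{sec_overview}

The proof in~\cite{Yu21} embeds a one-way communication problem, the decision version of universal relation, at a single vertex.
That problem stays easy with private randomness, since the sender can choose a short random seed and append it to her message~\cite{New91}.
We have to use the fact that \emph{many} players cannot agree on a seed.
In this section, $\varepsilon$ is a small constant.

\subsection{Hiding a cut between two halves}
The graph has two \emph{sides}, each of which is connected.
There are $R=\Theta(L^2)$ pairs of \emph{terminals} $(\ell_j,r_j)$.
The terminal $\ell_j$ is on side $\sigma_j$, the terminal $r_j$ is on side $\tau_j$, and the two are adjacent when $X_j=1$.
No other edge can join the sides.
The players are also divided into a \emph{left half}, whose inputs do not depend on $\tau$, and a \emph{right half}, whose inputs do not depend on $\sigma$.
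Each half has vertices on both sides.

We run the scheme $t$ times with the same $\sigma,\tau,X$.
Suppose that over all runs together, each half reveals only $\varepsilon R$ bits about a uniformly random $X$.
Then, for $\tau=\sigma$, the transcript distributions of two random strings $X$ and $X'$ have overlap $2^{-O(\varepsilon R)}$.
So a suitable pair $X,X'$ is confused for many choices of $\sigma$.
We take two such choices that agree wherever $X_j=1$, and use one in the left half and the other in the right half.
Both halves still confuse $X$ with $X'$.
But now $X$ gives a disconnected graph, while $X'$ gives a connected one.
On the other hand, a majority vote distinguishes the two cases with error probability $\delta^{\Omega(t)}$.
This is a contradiction for some $t=O(1+R/\log(1/\delta))$.

\subsection{One player over many runs}
For constant $\delta$, each terminal sends about $L^3$ bits over the $t$ runs, and we must keep it from revealing its single bit $X_j$.
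To this end, we attach it to a \emph{pool} of $g$ independent random gadgets, whose edges are resampled in every run.
Suppose a player also has a set $A$ of potential neighbors whose edges $y\in\{0,1\}^A$ stay the same in all runs.
We show that the $t$ runs reveal only $O(L+tL/g)$ bits about $y$.

For the proof, we pretend that $A$ belongs to one more gadget, and we give the referee the messages of this virtual gadget.
They reveal $O(L)$ bits about $y$.
Given these messages, the virtual gadget is symmetric with the real ones, so a run reveals only $O(L/g)$ further bits.
Since there is no seed that changes from run to run, \emph{one} virtual gadget serves for \emph{all} runs.
This is the step that fails with shared randomness.
With $|A|=\Theta(L/\varepsilon)$ and $g=t$, each bit of $y$ leaks $O(\varepsilon)$ bits, and the pool has $O(tL/\varepsilon)=O(L^3)$ vertices.

\subsection{Hubs at all scales}
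For the terminal $\ell_j$, the set $A$ consists of $r_j$ and $\Theta(L)$ \emph{hubs}, which it shares with other terminals.
The hubs see the edges to $\ell_j$ too, so we protect them in the same way, with pools of their own and with additional neighbors called \emph{shields}.
There are only $O(L^2)$ potential edges between hubs and shields.
We can afford to reveal all of them, and this is what fixes $R=\Theta(L^2)$.

One difficulty remains.
The messages of the hubs and of their pools depend on the labels of the hubs but not on the label of $r_j$.
So $r_j$ is no longer symmetric with the rest of $A$, and the little that leaks about $y$ might be concentrated on $X_j$.
We split the hubs into levels of sizes $1,2,4,\ldots$, with a separate pool for each level.
Level $i$ has the same size as $r_j$ together with all lower levels, and these two sets are symmetric once the messages of levels $0,\ldots,i$ are dropped.
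This lets us halve the information one level at a time.
The $O(\log n)$ levels account for the logarithmic loss in Theorem~\ref{thm_main}.

\section{Information Revealed by One Player}\label{sec_pool}

From now on, fix a scheme with private randomness and sketch size $L$, and let
\[
b=4L+1 .
\]

\paragraph{Random labels.}
We describe graphs on a set of $n$ \emph{slots}.
Labels are assigned by a uniformly random bijection $\pi$ from the slots to $[n]$, which is independent of the edges and is the same in all runs.
The sketch of a slot $v$ with neighborhood $N$ is the message sent by player $\pi(v)$ when her neighbors are $\pi(N)$.
Every sketch is generated with fresh private coins.
\emph{All mutual informations and independence statements below are conditioned on $\pi$}, which we omit from the notation.

Besides the chain rule and data processing, we use the following facts.
\begin{compactenum}[(F1)]
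\item If $Y_1,\ldots,Y_k$ are independent given $D$, then $\sum_i I(Y_i;M\mid D)\le I(Y_1,\ldots,Y_k;M\mid D)$.
\item If $M_1,\ldots,M_k$ are independent given $(Y,D)$, then $I(Y;M_1,\ldots,M_k\mid D)\le\sum_i I(Y;M_i\mid D)$.
\item If $D'$ is independent of $Y$ given $D$, then $I(Y;M\mid D)\le I(Y;M,D'\mid D)=I(Y;M\mid D,D')$.
\item Renaming the slots in an experiment by a fixed permutation does not change any mutual information.
\end{compactenum}
The first three are standard.
The last holds because the composition of $\pi$ with a fixed permutation is again uniformly random, and it determines $\pi$.

\begin{lemma}\label{lem_entropy}
Let $v$ be a slot, and let $N$ be a random set of at most $n/2$ other slots, chosen without reference to $\pi$.
Then the sketch of $v$ with neighborhood $N$ has entropy at most $b$.
\end{lemma}
\begin{proof}
Condition on $|N|=d$.
Then $\pi(v)$ is a uniformly random label, and $\pi(N)$ is a uniformly random set of $d$ other labels.
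Consider the random graph obtained by choosing a uniformly random set $P$ of $\lceil n/2\rceil$ labels, and joining each of them to a uniformly random $d$-subset of $[n]\setminus P$.
A random vertex of $P$, with its neighborhood, is distributed as $(\pi(v),\pi(N))$.
The expected total length of all sketches on this graph is at most $nL$.
So the sketch of $v$ has expected length at most $2L$, for every $d$.
Binary strings have a prefix-free encoding that maps length $k$ to length $2k+1$, and hence the entropy is at most $4L+1$.
\end{proof}

\begin{definition}[pool]
A \emph{gadget} of width $w$ consists of $w$ slots called \emph{ports} and $w-1$ slots called \emph{guards}.
A \emph{pool} consists of $g\ge0$ disjoint gadgets of the same width.
It has a \emph{root} $o$ and serves a set $C$ of \emph{clients}, where $o\notin C$ and neither meets the gadgets.
The root is adjacent to all ports and guards.
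Each port is adjacent to each guard of its own gadget and to each client independently with probability $1/2$.
Ports and guards have no other edges.
\end{definition}

Consider a pool with $g$ gadgets of width $w$, and a client $v\in C$.
Let $A$ be a set of $w$ slots that is disjoint from $C$, from $\{o\}$ and from the gadgets.
Let $N$ be a fixed set of slots that is disjoint from $A$, from $\{v\}$ and from the gadgets.
Assume that all the slots mentioned, together with $w-1$ further \emph{spare} slots, number at most $n/2$.

We sample a uniformly random $y\in\{0,1\}^A$ once, and then perform $t$ runs.
In each run, the edges of the pool are sampled afresh.
The neighborhood of $v$ consists of $N$, the slots $a\in A$ with $y_a=1$, and the ports adjacent to $v$ in this run.
The \emph{view} $\cV$ of $v$ contains, for every run,
\begin{compactitem}
\item the sketches of $v$ and of all ports and guards, and
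\item the edges between the ports and the clients other than $v$.
\end{compactitem}

\begin{lemma}\label{lem_pool}
In this experiment,
\[
I(y;\cV)\le b\left(2+\frac{t}{g+1}\right),
\qquad\text{and}\qquad
I(y_a;\cV)\le\frac bw\left(2+\frac{t}{g+1}\right)\quad\text{for every }a\in A .
\]
\end{lemma}
\begin{proof}
We introduce a \emph{virtual gadget}, numbered $0$, whose ports are the slots of $A$ and whose guards are the spare slots.
Its edges to $v$ are given by $y$.
We sample its edges to the other clients and its port--guard edges as for a real gadget.
Then we generate the sketches that its ports and guards would send if these edges, and those to $o$, were their only edges.
Let $D_0$ consist of these sketches and of the set $K$ of edges between $A$ and $C\setminus\{v\}$.
The variable $D_0$ is sampled only once, and it is independent of the $t$ runs given $y$.

\emph{The virtual gadget reveals at most $2b$ bits.}
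Generate one more sketch, that of $v$ with neighborhood $\{o\}\cup\{a\in A:y_a=1\}$.
Let $T$ consist of this sketch and the $2w-1$ sketches in $D_0$.
By Lemma~\ref{lem_entropy}, $H(T)\le2wb$.
In the experiment that produces $(K,T)$, the slot $v$ plays the same role as each of the $w-1$ guards.
The adjacency vectors of these $w$ slots to $A$ are independent given $K$.
By (F1) and (F4), each of them has mutual information at most $2wb/w$ with $T$, given $K$.
Since $K$ is independent of $y$,
\begin{equation}\label{eqn_virtual}
I(y;D_0)\le I(y;T\mid K)\le2b .
\end{equation}

\emph{Each run reveals at most $b/(g+1)$ further bits.}
Fix one run.
For $k=1,\ldots,g$, let $x_k\in\{0,1\}^w$ describe the edges between $v$ and the ports of gadget $k$.
Let $D_k$ consist of the sketches of gadget $k$ and its edges to $C\setminus\{v\}$.
Put $x_0=y$, and let $m$ be the sketch of $v$.
The part of $\cV$ that comes from this run is $(m,D_1,\ldots,D_g)$.

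The pairs $(x_k,D_k)$ for $k=0,\ldots,g$ are independent.
So $x_0,\ldots,x_g$ are independent given $D=(D_0,\ldots,D_g)$.
By (F1) and Lemma~\ref{lem_entropy},
\[
\sum_{k=0}^g I(x_k;m\mid D)\le H(m)\le b .
\]
Exchanging the slots of gadget $0$ with those of gadget $k$ leaves this experiment unchanged.
By (F4), all terms of the sum are equal.
Since $D_1,\ldots,D_g$ are independent of $(y,D_0)$, we get
\begin{equation}\label{eqn_run}
I(y;m,D_1,\ldots,D_g\mid D_0)=I(x_0;m\mid D)\le\frac b{g+1}.
\end{equation}

The $t$ runs are independent given $(y,D_0)$.
By (F2), \eqref{eqn_virtual} and \eqref{eqn_run},
\[
I(y;\cV)\le I(y;D_0)+I(y;\cV\mid D_0)\le2b+\frac{tb}{g+1}.
\]
Finally, the bits of $y$ are independent, and the experiment that produces $\cV$ is symmetric in the slots of $A$.
The bound for a single bit follows from (F1) and (F4).
\end{proof}

\section{Sketch Size Lower Bound}\label{sec_lb}

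We are now ready for the main theorem.

\begin{restate}[Theorem~\ref{thm_main}]
\thmmain
\end{restate}

\paragraph{Parameters.}
Let $s=2^h$ be the smallest power of two with $s\ge640b$, and let
\[
R=1000s^2,\qquad t=\max\left\{1,\left\lceil\frac{3R}{\log(1/\delta)}\right\rceil\right\}.
\]
For each \emph{level} $i=0,\ldots,h-1$, let
\[
w_i=s(h-i)^2,\qquad g_i=\left\lfloor\frac{th}{(h-i)^2}\right\rfloor .
\]

\paragraph{Slots.}
There are two roots $o_0,o_1$, left terminals $\ell_1,\ldots,\ell_R$, and right terminals $r_1,\ldots,r_R$.
For each \emph{side} $c\in\{0,1\}$, there is a \emph{left cell} and a \emph{right cell}.
Each of the four cells contains
\begin{compactitem}
\item a \emph{terminal pool} with $t$ gadgets of width $s$, and
\item for every level $i$, a set $W_i$ of $2^i$ \emph{hubs}, a set $Q_i$ of $w_i-1$ \emph{shields}, and a pool with $g_i$ gadgets of width $w_i$.
\end{compactitem}
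All pools on side $c$ have root $o_c$.
The remaining slots are \emph{unused}.

Since $g_iw_i\le tsh$ and $h^3=O(s)$, the number of used slots is $O(s^2+tsh^2)$.
Every gadget has width at most $sh^2$.
So there is an absolute constant $C_0$ such that, if
\begin{equation}\label{eqn_fit}
n\ge C_0(s^2+tsh^2),
\end{equation}
then the used slots and $sh^2$ spare ones number at most $n/2$.
In that case the construction fits, and the size assumption of Lemma~\ref{lem_pool} holds for all pools.
We will show that \eqref{eqn_fit} leads to a contradiction.

\paragraph{Hard instances.}
An instance is given by three strings $\sigma,\tau,X\in\{0,1\}^R$.
We assign $\ell_j$ to the left cell on side $\sigma_j$, and $r_j$ to the right cell on side $\tau_j$.
We then generate $t$ graphs, one for each run, with the following edges (see Figure~\ref{fig_cell}).
\begin{compactenum}
\item The root $o_c$ is adjacent to all slots in the two cells on side $c$, and to all terminals assigned to them. Unused slots are adjacent to $o_0$.
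\item The terminals $\ell_j$ and $r_j$ are adjacent if and only if $X_j=1$.
\item In each cell, every assigned terminal is adjacent to every hub, and every hub in $W_i$ is adjacent to every shield in $Q_i$, independently with probability $1/2$. These edges are sampled \emph{once} and used in all runs.
\item In each cell, the terminal pool serves the assigned terminals, and the pool of level $i$ serves $W_i$. The random edges of the pools are sampled \emph{afresh} in every run.
\end{compactenum}

\begin{figure}
\centering
\begin{tikzpicture}[box/.style={draw, rounded corners=3pt, inner sep=4pt, font=\small}]
\node[box] (l) at (0,0) {$\ell_j$};
\node[box] (r) at (-2.6,0) {$r_j$};
\node[box] (p) at (0,-1.4) {terminal pool};
\node[box] (w0) at (3,1) {hubs $W_0$};
\node at (3,0.1) {$\vdots$};
\node[box] (w1) at (3,-1) {hubs $W_{h-1}$};
\node[box] (q0) at (6.8,1.4) {shields $Q_0$};
\node[box] (p0) at (6.8,0.6) {pool of level $0$};
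\node[box] (q1) at (6.8,-0.6) {shields $Q_{h-1}$};
\node[box] (p1) at (6.8,-1.4) {pool of level $h-1$};
\draw (r) -- node[above] {\small $X_j$} (l);
\draw (l) -- (w0) -- (q0);
\draw (l) -- (w1) -- (q1);
\draw[dashed] (l) -- (p);
\draw[dashed] (w0) -- (p0);
\draw[dashed] (w1) -- (p1);
\end{tikzpicture}
\caption{A left terminal and its cell. Solid edges are the same in all runs, and dashed edges are resampled. The root and the other terminals assigned to the cell are not shown.}\label{fig_cell}
\end{figure}

Every slot other than a root is adjacent to the root of its side, and only the edges of type 2 can join the two sides.
Hence all $t$ graphs are connected if there is a $j$ with $X_j=1$ and $\sigma_j\ne\tau_j$, and all are disconnected otherwise.
We call $(\sigma,\tau,X)$ connected or disconnected accordingly.

The \emph{transcript} consists of all sketches in all runs.
Let $\GL$ be the part sent by the left terminals and the two left cells, and define $\GR$ in the same way.
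For fixed $\pi,\sigma,\tau,X$, the transcript has three independent parts:
\begin{compactitem}
\item $\GL$, whose distribution does not depend on $\tau$;
\item $\GR$, whose distribution does not depend on $\sigma$;
\item the sketches of the roots and the unused slots, whose distribution does not depend on $X$.
\end{compactitem}

\begin{lemma}\label{lem_half}
Assume \eqref{eqn_fit}. For every fixed $\sigma$ and a uniformly random $X$,
\[
I(X;\GL)\le\frac{8bR}{s}+12s^2\le\frac R{40}.
\]
The same holds for $\GR$ and every fixed $\tau$.
\end{lemma}

We prove this lemma in Section~\ref{sec_half}.
To deduce the theorem, we measure the overlap of two discrete distributions by the Bhattacharyya coefficient
\[
\BC(P,P')=\sum_\gamma\sqrt{P(\gamma)P'(\gamma)}\in[0,1].
\]
It is multiplicative over product distributions, and it does not decrease when the same randomized map is applied to $P$ and $P'$.
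We also need the following standard inequality, in which no labels are involved.

\begin{lemma}\label{lem_overlap}
Let $X$ be a random variable with finitely many values, and let $\Gamma$ have distribution $P_x$ given $X=x$.
If $X'$ is an independent copy of $X$, then $\E[\BC(P_X,P_{X'})]\ge2^{-I(X;\Gamma)}$.
\end{lemma}
\begin{proof}
Let $P$ be the distribution of $\Gamma$. By Cauchy--Schwarz and then Jensen's inequality,
\begin{align*}
\E[\BC(P_X,P_{X'})]
&=\sum_\gamma\left(\E_X\sqrt{P_X(\gamma)}\right)^2
\ge\left(\sum_\gamma\sqrt{P(\gamma)}\,\E_X\sqrt{P_X(\gamma)}\right)^2\\
&=\left(\E_{X,\Gamma}\sqrt{\frac{P(\Gamma)}{P_X(\Gamma)}}\right)^2
\ge2^{-I(X;\Gamma)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that \eqref{eqn_fit} holds.
For given $\pi,X,X'$, let $\alpha(\sigma)$ be the Bhattacharyya coefficient between the distributions of $\GL$ under $(\sigma,X)$ and under $(\sigma,X')$.
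Define $\beta(\tau)$ in the same way for $\GR$.
By the product structure of the transcript, the coefficient between the full transcripts of $(\sigma,\tau,X)$ and $(\sigma,\tau,X')$ is $\alpha(\sigma)\beta(\tau)$.

\emph{Equal side assignments.}
Fix $\sigma$ and take $\tau=\sigma$.
By (F2) and Lemma~\ref{lem_half}, $I(X;\GL,\GR)\le R/20$.
We apply Lemma~\ref{lem_overlap} for each value of $\pi$, and average over $\pi$ using convexity.
For independent and uniformly random $\pi,X,X'$, the function $f(\sigma)=\alpha(\sigma)\beta(\sigma)$ then satisfies
\begin{equation}\label{eqn_equal}
\E[f(\sigma)]\ge2^{-R/20}.
\end{equation}

\emph{Different side assignments.}
Now let $\sigma$ be uniformly random as well.
Set $\tau_j=\sigma_j$ whenever $X_j=1$, and let the other bits of $\tau$ be independent and uniformly random.
Let $\Lambda$ consist of $\pi,X,X'$ and the bits $\sigma_j$ with $X_j=1$.
Given $\Lambda$, the strings $\sigma$ and $\tau$ are independent and identically distributed.
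Since $\alpha$ and $\beta$ take values in $[0,1]$, \eqref{eqn_equal} gives
\[
\E[\alpha(\sigma)\beta(\tau)]\ge\E[f(\sigma)f(\tau)]=\E\left[\E[f(\sigma)\mid\Lambda]^2\right]\ge\E[f(\sigma)]^2\ge2^{-R/10}.
\]

The instance $(\sigma,\tau,X)$ is always disconnected.
The instance $(\sigma,\tau,X')$ is connected if some $j$ has $X_j=0$, $X'_j=1$ and $\sigma_j\ne\tau_j$.
These events are independent over $j$, and each has probability $1/8$.
So $(\sigma,\tau,X')$ is disconnected with probability at most $(7/8)^R\le2^{-R/6}$.
It follows that we can fix $\pi,\sigma,\tau,X,X'$ such that $(\sigma,\tau,X)$ is disconnected, $(\sigma,\tau,X')$ is connected, and
\begin{equation}\label{eqn_large}
\alpha(\sigma)\beta(\tau)\ge2^{-R/10}-2^{-R/6}\ge2^{-R/8}.
\end{equation}

\emph{Correctness of the scheme.}
Apply the referee to each run, and output the majority answer.
Once all $t$ graphs are fixed, the runs are independent and each is wrong with probability at most $\delta$.
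By the Chernoff bound, on either instance the majority is wrong with probability at most
\[
\eta=(4\delta(1-\delta))^{t/2}\le\delta^{t/10},
\]
where we use $4\delta(1-\delta)\le\delta^{1/5}$ for $\delta\le1/4$.
The two distributions of the majority answer thus have Bhattacharyya coefficient at most $2\sqrt\eta$, and so do the two transcripts.
By the choice of $t$,
\[
\alpha(\sigma)\beta(\tau)\le2\delta^{t/20}\le2\cdot2^{-3R/20}<2^{-R/8}.
\]
This contradicts \eqref{eqn_large}.

Therefore \eqref{eqn_fit} is false.
If $s\le n$, then $h\le\log n$.
Using also $t\le1+3000s^2/\log(1/\delta)$ and $h^2=O(s)$, we obtain
\[
n=O\left(s^2+\frac{s^3\log^2n}{\log(1/\delta)}\right).
\]
So in every case $s=\Omega(\min\{(n\log(1/\delta)/\log^2n)^{1/3},\sqrt n\})$.
Since $s<1280(4L+1)$, the same bound holds for $L$ when $n$ is large.
\end{proof}

\subsection{Information revealed by one half}\label{sec_half}

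It remains to prove Lemma~\ref{lem_half}.
The two halves are symmetric, so we consider the left one and fix $\sigma$.
We first isolate a single terminal, then bound what its hubs reveal, and finally combine the levels.

\paragraph{Removing the shields.}
Let $Z$ be the set of edges between hubs and shields in the two left cells.
Since $\sum_{d\ge1}d^2/2^d=6$,
\[
H(Z)\le2\sum_{i=0}^{h-1}2^iw_i=2s^2\sum_{d=1}^h\frac{d^2}{2^d}\le12s^2 .
\]
Let $\Gamma'$ be $\GL$ without the sketches of the shields.
The neighborhoods of the shields are determined by $Z$, so their sketches can be generated from $Z$ and fresh coins.
Hence
\begin{equation}\label{eqn_shields}
I(X;\GL)\le I(X;\Gamma',Z)\le I(X;\Gamma')+12s^2 .
\end{equation}

\paragraph{Isolating one terminal.}
Let $K_j$ be the set of edges of types 2 and 3 at the left terminals other than $\ell_j$.
It determines $X_1,\ldots,X_{j-1}$, and it is independent of $X_j$.
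By the chain rule and (F3),
\begin{equation}\label{eqn_chain}
I(X;\Gamma')\le\sum_{j=1}^RI(X_j;\Gamma'\mid K_j).
\end{equation}
We now fix $j$ and an arbitrary value of $K_j$, and we condition on this value for the rest of the section.
By \eqref{eqn_shields} and \eqref{eqn_chain}, it suffices to show $I(X_j;\Gamma')\le8b/s$.

Below, $W_i$, $Q_i$ and the pools are those of the cell to which $\ell_j$ is assigned.
Define
\[
A_0=\{r_j\},\qquad A_{i+1}=A_i\cup W_i\quad(0\le i<h).
\]
Then $|A_i|=|W_i|=2^i$ for $i<h$, and $|A_h|=s$.
Let $x\in\{0,1\}^{A_h}$ describe the edges between $\ell_j$ and $A_h$.
This string is uniformly random, and $x_{A_0}=X_j$.
We consider the following variables.
\begin{compactitem}
\item $\cV$ is the view of the client $\ell_j$ in the terminal pool, as in Section~\ref{sec_pool}, with $A=A_h$, $y=x$ and $N=\{o_{\sigma_j}\}$.
\item $M_i$ consists of the sketches of the hubs $W_i$ and of the pool of level $i$, in all runs.
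\end{compactitem}
Given $x$, the variables $\cV,M_0,\ldots,M_{h-1}$ are independent, because they use disjoint sets of random edges and coins.
Moreover, $M_i$ depends on $x$ only through $x_{W_i}$.
We write $M_{\ge i}$ for $(M_i,\ldots,M_{h-1})$.

The neighborhoods of the other terminals in this cell are determined by $K_j$ and $\cV$.
The sketches of the other left cell and of its terminals are independent of $(x,\cV,M_{\ge0})$.
So $\Gamma'$ can be generated from $(\cV,M_{\ge0})$ and fresh randomness, and
\begin{equation}\label{eqn_isolate}
I(X_j;\Gamma')\le I(X_j;\cV,M_{\ge0}).
\end{equation}
Since the terminal pool has $t$ gadgets, Lemma~\ref{lem_pool} gives
\begin{equation}\label{eqn_terminal}
I(x;\cV)\le3b .
\end{equation}

\paragraph{One level of hubs.}
For each level $i$, let
\[
\varepsilon_i=\frac b{w_i}\left(2+\frac t{g_i+1}\right).
\]
We have $w_i(g_i+1)\ge tsh$, and therefore
\begin{equation}\label{eqn_sum}
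\sum_{i=0}^{h-1}\varepsilon_i\le\sum_{i=0}^{h-1}\left(\frac{2b}{s(h-i)^2}+\frac b{sh}\right)\le\frac{5b}s .
\end{equation}

\begin{lemma}\label{lem_hubs}
For every level $i$, we have $I(x_{W_i};M_i)\le2^i\varepsilon_i$.
\end{lemma}
\begin{proof}
For $v\in W_i$, let $U_v$ be the set of edges between $W_i\setminus\{v\}$ and $Q_i\cup\{\ell_j\}$.
It determines all other bits of $x_{W_i}$, and it is independent of $x_v$.
By the chain rule and (F3),
\[
I(x_{W_i};M_i)\le\sum_{v\in W_i}I(x_v;M_i\mid U_v).
\]
Let $\cV_v$ be the view of the client $v$ in the pool of level $i$.
Here $A=Q_i\cup\{\ell_j\}$, which has size $w_i$, and the edges between $v$ and $A$ are uniformly random.
The set $N$ consists of the root and the other terminals adjacent to $v$, and it is fixed by $K_j$.
Lemma~\ref{lem_pool}, applied to the slot $\ell_j\in A$, gives $I(x_v;\cV_v)\le\varepsilon_i$.

The neighborhoods of the other hubs in $W_i$ are determined by $K_j$, $U_v$ and $\cV_v$.
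So $M_i$ can be generated from $(U_v,\cV_v)$ and fresh coins.
Also, $U_v$ is independent of $(x_v,\cV_v)$.
Thus
\[
I(x_v;M_i\mid U_v)\le I(x_v;\cV_v\mid U_v)=I(x_v;\cV_v)\le\varepsilon_i .
\]
Summing over the $2^i$ hubs completes the proof.
\end{proof}

\paragraph{Combining the levels.}
For $i=0,\ldots,h$, define
\[
F_i=I(x_{A_i};\cV\mid M_{\ge i}),
\]
where $M_{\ge h}$ is empty.

\begin{lemma}\label{lem_halving}
For every level $i$, we have $F_i\le\frac12F_{i+1}+2^i\varepsilon_i$.
\end{lemma}
\begin{proof}
By the chain rule,
\begin{equation}\label{eqn_two}
F_i\le I(x_{A_i};\cV,M_i\mid M_{\ge i+1})
=I(x_{A_i};\cV\mid M_{\ge i+1})+I(x_{A_i};M_i\mid\cV,M_{\ge i+1}).
\end{equation}

Consider the experiment that produces $x$, $\cV$ and $M_{\ge i+1}$.
It involves no sketch sent by a slot of $A_{i+1}$.
Among the slots whose sketches it does involve, only $\ell_j$ can be adjacent to $A_{i+1}$.
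This is where we use that every level has its own pool.
Hence the experiment is unchanged if we exchange the sets $A_i$ and $W_i$, which have the same size.
By (F4),
\[
I(x_{A_i};\cV\mid M_{\ge i+1})=I(x_{W_i};\cV\mid M_{\ge i+1}).
\]
The strings $x_{A_i}$ and $x_{W_i}$ are independent given $M_{\ge i+1}$, and together they form $x_{A_{i+1}}$.
By (F1), these two equal quantities sum to at most $F_{i+1}$.
So the first term on the right of \eqref{eqn_two} is at most $F_{i+1}/2$.

For the second term, $M_i$ is independent of $(x_{A_i},\cV,M_{\ge i+1})$ given $x_{W_i}$.
By data processing and Lemma~\ref{lem_hubs},
\[
I(x_{A_i};M_i\mid\cV,M_{\ge i+1})\le I(x_{A_i},\cV,M_{\ge i+1};M_i)\le I(x_{W_i};M_i)\le2^i\varepsilon_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_half}]
Lemma~\ref{lem_halving} says that $F_i/2^i\le F_{i+1}/2^{i+1}+\varepsilon_i$.
We have $F_h\le3b$ by \eqref{eqn_terminal}.
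Summing over the levels and using \eqref{eqn_sum},
\[
F_0\le\frac{F_h}s+\sum_{i=0}^{h-1}\varepsilon_i\le\frac{8b}s .
\]
The bit $X_j=x_{A_0}$ is independent of $M_{\ge0}$, so $F_0=I(X_j;\cV,M_{\ge0})$.
By \eqref{eqn_isolate}, $I(X_j;\Gamma')\le8b/s$ for every $j$ and every value of $K_j$.
Now \eqref{eqn_shields} and \eqref{eqn_chain} give
\[
I(X;\GL)\le\frac{8bR}s+12s^2\le\frac R{80}+\frac{12R}{1000}\le\frac R{40},
\]
where we used $s\ge640b$ and $R=1000s^2$.
\end{proof}

\end{document}
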